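\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Li--Mytnik theorem\\[4pt]
on stochastic equations with jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textit{Abstract.} Li and Mytnik proved strong existence and pathwise
uniqueness for one-dimensional jump equations with a monotone,
non-Lipschitz jump coefficient. We obtain both assertions from one
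inequality. For two solutions it gives uniqueness, and for two Euler
approximations it gives existence. Weak solutions are not needed. The same
argument covers the critical exponent for stable noise.

\smallskip
\textit{Mathematics subject classification.} 60H10, 60H20.

\smallskip
\textit{Keywords:} Jump-type equation, strong solution, pathwise
uniqueness, Euler approximation.
\end{quote}

\section{Introduction}

Since the work of Yamada and Watanabe \cite{YW71} it has been known that a
one-dimensional It\^o equation can be well posed when its diffusion
coefficient is only $1/2$-H\"older continuous. For the equation
\begin{equation}\label{1.1}
dx(t)=F(x(t-))\,dL(t)
\end{equation}
with a symmetric stable noise of index $\alpha\in(1,2)$, the corresponding
exponent is $1/\alpha$; see Komatsu \cite{K82} and Bass \cite{B03}.
Motivated by branching processes, Fu and Li \cite{FL10} considered positive
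jumps and non-decreasing coefficients. Li and Mytnik \cite{LM11} then proved
a general theorem for monotone jump coefficients and lowered the exponent
for one-sided stable noise to $1-1/\alpha$:

\begin{theorem}[Li and Mytnik]\label{th1.1}
Let $\{L(t)\}$ be a centered, spectrally positive stable process of index
$\alpha\in(1,2)$. Suppose that $F$ is non-decreasing, grows at most
linearly, and has a non-decreasing modulus of continuity $\omega$ with
$\int_{0+}\omega(z)^{-\alpha/(\alpha-1)}dz=\infty$. Then \eqref{1.1} has a
pathwise unique strong solution from every starting point.
\end{theorem}

This note gives a short proof of the general theorem,
\cite[Theorem~2.2]{LM11}. Its companion for non-negative solutions and
Theorem~\ref{th1.1} come out of the same argument.

In \cite{LM11}, uniqueness rests on a criterion adapted from \cite{FL10}.
The criterion is verified by tuning two auxiliary exponents, and the endpoint
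cases are treated separately. Existence requires a second argument:
approximation by equations with finitely many jumps, tightness in the
Skorokhod space, identification of the limit as a weak solution, and the
Yamada--Watanabe theorem on weak and strong solutions. The extensions by Li
and Pu \cite{LP12} and Frikha and Li \cite{FrL20}, which relax the
monotonicity, also pass through weak solutions.

We dispense with that second argument. If two processes with difference $z$
have their coefficients evaluated at $x$ and $y$, then a test function
$\phi(z)$ has a drift $A\phi(z;x,y)$. Uniqueness requires a bound on this
drift for $z=x-y$. When $\phi$ is chosen smooth, the drift is Lipschitz in
$z$, however rough the coefficients are. The bound therefore extends to all
$z$ at the cost of a multiple of $|z-(x-y)|$, and this is enough to show that
the Euler approximations form a Cauchy sequence. The bound for $z=x-y$ is a
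single computation, valid in all cases. Besides It\^o calculus, we use only
Bihari's lemma and the strong Markov property of the noise.

Several ingredients are borrowed. The test functions are smooth versions of
those in \cite{YW71}. The way monotonicity controls the compensated jumps
comes from \cite{FL10} and \cite[Lemma~3.2]{LM11}. The balancing level $h$ in
our Lemma~\ref{le3.1} has close analogues in the proof of
\cite[Theorem~4.2]{LM11} and in \cite{FrL20}. For Brownian noise, the direct
construction of non-Lipschitz solutions by Euler approximation is due to
Yamada \cite{Y78}. Euler errors were estimated with the same test functions
by Gy\"ongy and R\'asonyi \cite{GR11} and, for one-sided L\'evy noise and
H\"older coefficients, by Li and Taguchi \cite{LT17}. The last paper is the
closest to our existence proof. It takes the solution from \cite{LM11} and
perturbs the arguments of the coefficients term by term, whereas we perturb
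only the argument of $\phi$. The localization and the insertion of finitely
many jumps are classical; see \cite{IW89,FL10}.

Section~2 contains the statements and Section~3 the proofs.
Theorem~\ref{th1.1} is deduced in Section~4. An integral $\int_a^b$ extends
over $(a,b]\cap\R$, and we write
\[
\Delta_l\phi(z)=\phi(z+l)-\phi(z),\qquad
D_l\phi(z)=\Delta_l\phi(z)-l\phi'(z).
\]

\section{Strong existence and uniqueness theorems}

We work on a filtered probability space $(\Omega,\G,\G_t,\PP)$ under the
usual hypotheses. It carries three independent noises: a $(\G_t)$-Brownian
motion $B$ and, for $i=0,1$, a $(\G_t)$-Poisson random measure $N_i$ with
intensity $ds\,\mu_i(du)$. Here $\mu_i$ is a $\sigma$-finite measure on a
complete separable metric space $U_i$. With
$\tilde N_0(ds,du)=N_0(ds,du)-ds\,\mu_0(du)$, the equation is
\begin{equation}\label{2.1}
\begin{split}
x(t)=x(0)&+\int_0^t\sigma(x(s-))\,dB(s)
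+\int_0^t\!\int_{U_0}g_0(x(s-),u)\,\tilde N_0(ds,du)\\
&+\int_0^t b(x(s-))\,ds+\int_0^t\!\int_{U_1}g_1(x(s-),u)\,N_1(ds,du).
\end{split}
\end{equation}
We assume throughout that $b=b_1-b_2$, that $\sigma,b_1,b_2$ are continuous,
that $g_0,g_1$ are Borel, and that $b_2$ and all the functions $g_0(\cdot,u)$
are non-decreasing.

Solutions are understood to be c\`adl\`ag and $(\G_t)$-adapted. A solution is
\emph{strong} if it is adapted to the augmented filtration $(\F_t)$ of the
noises. \emph{Pathwise uniqueness} means that solutions with the same initial
value are indistinguishable.

Fix a Borel set $U_2\subset U_1$ with $\mu_1(U_1\setminus U_2)<\infty$, and
put $l_i=l_i(x,y,u)=g_i(x,u)-g_i(y,u)$. The hypotheses of \cite{LM11} are the
following.
\begin{itemize}
\item[(2.a)] For some constant $K$ and all $x\in\R$,
\begin{multline*}
\sigma(x)^2+b(x)^2+\int_{U_0}g_0(x,u)^2\mu_0(du)
+\int_{U_2}g_1(x,u)^2\mu_1(du)\\
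+\Big(\int_{U_2}|g_1(x,u)|\,\mu_1(du)\Big)^2\le K(1+x^2).
\end{multline*}
\item[(2.b)] For every $m\ge1$ and $|x|,|y|\le m$,
\[
|b_1(x)-b_1(y)|+\int_{U_2}|l_1(x,y,u)|\,\mu_1(du)\le r_m(|x-y|),
\]
where $r_m$ is non-decreasing and concave on $\R_+$ and
$\int_{0+}r_m(z)^{-1}dz=\infty$.
\item[(2.c)] For every $m\ge1$, $|x|,|y|\le m$ and $u\in U_0$,
\[
|\sigma(x)-\sigma(y)|\le\rho_m(|x-y|),\qquad
|l_0(x,y,u)|\le\rho_m(|x-y|)^{2p_m}f_m(u),
\]
where $p_m>0$, $\rho_m$ is non-decreasing on $\R_+$ with
$\int_{0+}\rho_m(z)^{-2}dz=\infty$, and $f_m\ge0$ satisfies
$\int_{U_0}(f_m\wedge f_m^2)\,d\mu_0<\infty$.
\end{itemize}
The divergence of the integrals forces $r_m(0+)=\rho_m(0+)=0$. Set
\[
G_m(v)=\int_{U_0}f_m1_{\{f_m\ge v\}}\,d\mu_0,\qquad
\alpha_m=\inf\Big\{\beta>1:\lim_{v\to0+}v^{\beta-1}G_m(v)=0\Big\}.
\]
For $0<v\le1$ we have $vG_m(v)\le\int(f_m\wedge f_m^2)\,d\mu_0$, so
$1\le\alpha_m\le2$. The last hypothesis of \cite{LM11} is that, for every $m$,
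\begin{equation}\label{2.2}
p_m>1-1/\alpha_m\ \text{ if }\alpha_m<2,\qquad
p_m=1/2\ \text{ if }\alpha_m=2.
\end{equation}
We need only one consequence of it. With $p=p_m\wedge\frac12$ and
$\theta=p/(1-p)$, there is a constant $c_m$ such that
\begin{equation}\label{2.3}
\int_{U_0}\Big(f_m\wedge\frac{f_m^2}{h}\Big)\,d\mu_0\le c_mh^{-\theta},
\qquad 0<h\le1.
\end{equation}

\begin{lemma}\label{le2.1}
If $p_m\ge1/2$, or if $G_m(v)=O(v^{-\theta})$ as $v\to0+$, then \eqref{2.3}
holds. In particular, \eqref{2.2} implies \eqref{2.3}.
\end{lemma}

\begin{proof}
If $p_m\ge1/2$, then $\theta=1$ and the integrand is at most
$(f_m\wedge f_m^2)/h$. If $p_m<1/2$, then $\theta<1$, and the first assertion
follows because the integral equals $h^{-1}\int_0^hG_m(v)\,dv$ by Fubini's
theorem. In this case \eqref{2.2} gives $\alpha_m<1/(1-p)=1+\theta$, whence
$v^\theta G_m(v)\to0$.
\end{proof}

\begin{theorem}\label{th2.2}
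Assume {\rm(2.a,b,c)}, and assume \eqref{2.2}, or merely \eqref{2.3}, for
every $m$. Then pathwise uniqueness holds for \eqref{2.1}, and a strong
solution exists for each $x(0)\in\R$.
\end{theorem}

For non-negative solutions, (2.a) can be replaced by two other conditions.
\begin{itemize}
\item[(2.d)] $\sigma(0)=0$, $g_0(0,\cdot)=0$, $b(0)\ge0$, and
$x+g_1(x,u)\ge0$ whenever $x\ge0$ and $u\in U_1$.
\item[(2.e)] For some constant $K$ and all $x\ge0$,
$\ b(x)+\int_{U_2}|g_1(x,u)|\,\mu_1(du)\le K(1+x)$.
\end{itemize}

\begin{theorem}\label{th2.3}
Assume {\rm(2.b,c,d,e)}, and assume \eqref{2.2}, or merely \eqref{2.3}, for
every $m$. Then for each $x(0)\ge0$ equation \eqref{2.1} has exactly one
solution, and this solution is strong and non-negative.
\end{theorem}

\begin{remark}
These statements contain Theorems~2.2 and~2.3 of \cite{LM11}. The local
boundedness condition (2.f) imposed there follows from (2.c,d), so we have
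left it out.
\end{remark}

\section{Proofs of Theorems \ref{th2.2} and \ref{th2.3}}

Assume the hypotheses of either theorem. By Lemma~\ref{le2.1} we have
\eqref{2.3}. In this section $x(0)$ may be any $\G_0$-measurable real random
variable. For a predictable process $y$ put
\begin{align*}
X_y(t)=x(0)&+\int_0^t\sigma(y(s))\,dB(s)
+\int_0^t\!\int_{U_0}g_0(y(s),u)\,\tilde N_0(ds,du)\\
&+\int_0^tb(y(s))\,ds+\int_0^t\!\int_{U_2}g_1(y(s),u)\,N_1(ds,du).
\end{align*}
Writing $x_-(s)=x(s-)$, we first study
\begin{equation}\label{3.1}
x=X_{x_-},
\end{equation}
which is \eqref{2.1} with $U_2$ in place of $U_1$. The sizes of the
coefficients and of their increments are measured by
\begin{align*}
\kappa(x)&=\sigma(x)^2+|b(x)|
+\int_{U_0}\big(|g_0|\wedge g_0^2\big)(x,u)\,\mu_0(du)
+\int_{U_2}|g_1(x,u)|\,\mu_1(du),\\
q(x,y)&=[\sigma(x)-\sigma(y)]^2+|b(x)-b(y)|
+\int_{U_0}\big(|l_0|\wedge l_0^2\big)\,d\mu_0+\int_{U_2}|l_1|\,d\mu_1.
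\end{align*}
By (2.b,c) and the continuity of $b$, the function $q$ is locally bounded and
$q(x,y)\to0$ as $y\to x$. Either set of hypotheses gives $\kappa(0)<\infty$,
so $\kappa(x)\le4\kappa(0)+4q(x,0)$ is locally bounded as well.

To \emph{truncate} the coefficients to $[-m,m]$, or to $[0,m]$, is to replace
their argument $x$ by the nearest point of that interval. Truncation preserves
the monotonicity of $b_2$ and $g_0(\cdot,u)$. It makes $\kappa$ and $q$
bounded, and it makes the inequalities in (2.b,c) valid for all $x,y\in\R$
with this one index $m$. \emph{Up to and including Proposition~\ref{pr3.3} the
coefficients are truncated}, and we write $r,\rho,f,c$ for
$r_m,\rho_m,f_m,c_m$.

For predictable $y,\bar y$ and $s\le t$ we then have
\begin{align}
\E|X_y(t)-X_y(s)|&\le C\big(\sqrt{t-s}+t-s\big),\label{3.2}\\
\E|X_y(t)-X_{\bar y}(t)|&\le\sqrt Q+2Q,\qquad
Q=\E\int_0^tq(y(v),\bar y(v))\,dv,\label{3.3}
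\end{align}
where $C$ depends only on $\sup\kappa$. To see this, apply the It\^o isometry
to the Brownian integral together with the part of the $\tilde N_0$-integral
where the integrand has modulus at most $1$, and bound the remaining terms in
$L^1$.

For a smooth function $\phi$ with bounded derivatives and $x,y,z\in\R$, define
\begin{align*}
A\phi(z;x,y)={}&\phi'(z)[b(x)-b(y)]
+\int_{U_2}\Delta_{l_1(x,y,u)}\phi(z)\,\mu_1(du)\\
&+\tfrac12\phi''(z)[\sigma(x)-\sigma(y)]^2
+\int_{U_0}D_{l_0(x,y,u)}\phi(z)\,\mu_0(du).
\end{align*}
Taylor's formula gives
\begin{equation}\label{3.4}
|A\phi(z;x,y)|\le\big(2\|\phi'\|_\infty+\|\phi''\|_\infty\big)\,q(x,y).
\end{equation}

\begin{lemma}\label{le3.1}
For every $\eps>0$ there are a smooth function $\phi\ge0$ with bounded
derivatives and a constant $C_\eps$ such that $|z|-\eps\le\phi(z)\le|z|$ and
\begin{equation}\label{3.5}
A\phi(z;x,y)\le r(|z|)+\eps+C_\eps|z-(x-y)|,\qquad x,y,z\in\R.
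\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1]$ with $\delta+c\delta^\theta+r(\delta)\le\eps$, and
then $\eta\in(0,\delta]$ with $\rho(\eta)\le\delta$. The function
$\delta\rho^{-2}$ is monotone and has infinite integral over $(0,\eta)$. Hence
there is a smooth $\psi\ge0$, compactly supported in $(0,\eta)$, with
$\int\psi=1$ and $\psi\rho^2\le\delta$. Let
\[
\phi(z)=\int_0^{|z|}dv\int_0^v\psi(w)\,dw.
\]
This function is smooth, even and convex, with $|\phi'|\le1$ and
$|z|-\eta\le\phi(z)\le|z|$. We claim that
\begin{equation}\label{3.6}
A\phi(x-y;x,y)\le r(|x-y|)+\delta+c\delta^\theta.
\end{equation}

By symmetry we may suppose that $z:=x-y\ge0$. Then $0\le\phi'(z)\le1$,
$b_2(x)\ge b_2(y)$ and $l_0\ge0$. By (2.b), the first two terms of $A\phi$ add
up to at most $r(z)$. Put $R=\rho(z)^2$. The last two terms vanish if $R=0$,
by (2.c). They also vanish if $z\ge\eta$, since $\phi$ is affine on
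$[\eta,\infty)$. In the remaining case $0<R\le\delta^2$, and
$\phi''\le\delta/R$ on $[z,\infty)$ because $\rho$ is non-decreasing. So the
third term is at most $\delta$. For the fourth, let $h=R^{1-p}/\delta$, which
is at most $1$ since $p\le1/2$. As $0\le l_0\le R^pf$,
\[
D_{l_0}\phi(z)=\int_0^{l_0}[\phi'(z+v)-\phi'(z)]\,dv
\le l_0\wedge\frac{\delta l_0^2}{R}\le R^p\Big(f\wedge\frac{f^2}{h}\Big).
\]
By \eqref{2.3}, the fourth term is at most $cR^ph^{-\theta}=c\delta^\theta$.
This proves \eqref{3.6}.

Now let $z$ be arbitrary and put $a=|z-(x-y)|$. The $z$-derivative of $A\phi$
is $A(\phi')$, which is bounded by \eqref{3.4}. Thus $A\phi(z;x,y)$ exceeds
$A\phi(x-y;x,y)$ by at most a constant times $a$. Since $r$ is concave and
non-decreasing,
\[
r(|x-y|)\le r(|z|)+r(a)\le r(|z|)+r(\delta)+a\,r(\delta)/\delta.
\]
Hence \eqref{3.5} follows from \eqref{3.6}.
\end{proof}

\begin{proposition}\label{pr3.2}
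Let $y,\bar y$ be predictable and let $\zeta=X_y-X_{\bar y}$. For every
stopping time $\tau$ and every $\eps>0$,
\begin{equation}\label{3.7}
\begin{split}
\E|\zeta(t\wedge\tau)|\le{}&\eps(1+t)
+\int_0^tr\big(\E|\zeta(s\wedge\tau)|\big)\,ds\\
&+C_\eps\,\E\int_0^{t\wedge\tau}
\big(|X_y(s)-y(s)|+|X_{\bar y}(s)-\bar y(s)|\big)\,ds.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma~\ref{le3.1}. By It\^o's formula,
$\phi(\zeta(t))-\int_0^tA\phi(\zeta(s);y(s),\bar y(s))\,ds$ is a local
martingale starting from $0$. Since $\phi\ge0$ and $A\phi$ is bounded, Fatou's
lemma gives
\[
\E|\zeta(t\wedge\tau)|-\eps\le\E\,\phi(\zeta(t\wedge\tau))
\le\E\int_0^{t\wedge\tau}A\phi(\zeta(s);y(s),\bar y(s))\,ds.
\]
Insert \eqref{3.5} and apply Jensen's inequality to $r$.
\end{proof}

We combine \eqref{3.7} with Bihari's lemma \cite{Bi56}: because
$\int_{0+}r(z)^{-1}dz=\infty$, a locally bounded Borel function $w\ge0$ that
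satisfies $w(t)\le\int_0^tr(w(s))\,ds$ for all $t$ vanishes identically.

\begin{proposition}\label{pr3.3}
With truncated coefficients, \eqref{3.1} has a solution. If two adapted
c\`adl\`ag processes satisfy \eqref{3.1} on $[0,\tau]$ for a stopping time
$\tau$, then they coincide on $[0,\tau]$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $x,\bar x$ be the two processes, and take $y=x_-$ and
$\bar y=\bar x_-$ in \eqref{3.7}. The last term is zero, and
$\E|\zeta(t\wedge\tau)|$ is locally bounded by \eqref{3.2}. Let $\eps\to0$ and
apply Bihari's lemma.

\emph{Existence.} Define the Euler approximations, one interval at a time, by
\[
x_n=X_{y_n},\qquad y_n(s)=x_n(j/n)\quad\text{for } j/n<s\le(j+1)/n.
\]
By \eqref{3.2} we have $\E|x_n(s)-y_n(s)|\le2C/\sqrt n$, and the functions
\[
w_N(t)=\sup_{n,k\ge N}\E|x_n(t)-x_k(t)|
\]
are locally bounded. They decrease in $N$, and \eqref{3.7} with $\tau=\infty$
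gives
\[
w_N(t)\le\eps(1+t)+\int_0^tr(w_N(s))\,ds+4CC_\eps t/\sqrt N.
\]
Let $N\to\infty$ and then $\eps\to0$. Bihari's lemma shows that
$w_N\downarrow0$.

It follows that $\E\int_0^T|y_n-y_k|\,ds\to0$ as $n,k\to\infty$, for every $T$.
By the completeness of $L^1$ over the predictable $\sigma$-field, there is a
predictable $y$ with $\E\int_0^T|y_n-y|\,ds\to0$ for every $T$. Put $x=X_y$, an
adapted c\`adl\`ag process. By \eqref{3.3} and bounded convergence,
$\sup_{t\le T}\E|x_n(t)-x(t)|\to0$. Since $\E|x_n(s)-y_n(s)|\to0$ uniformly in
$s$, we get $y=x=x_-$ almost everywhere for $\PP\otimes ds$. One more use of
\eqref{3.3} gives $X_{x_-}=X_y=x$.
\end{proof}

We now return to the original coefficients.

\begin{proof}[Proof of Theorem~\ref{th2.2}]
\emph{Step 1: uniqueness for \eqref{3.1}.} Suppose that two adapted c\`adl\`ag
processes satisfy \eqref{3.1} on $[0,\tau]$. Let $S_m$ be the first time one
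of them leaves $[-m,m]$. On $[0,\tau\wedge S_m]$ both satisfy the equation
truncated to $[-m,m]$, so they agree there by Proposition~\ref{pr3.3}. As
$S_m\to\infty$, they agree on $[0,\tau]$.

\emph{Step 2: existence for \eqref{3.1}.} Let $x^m$ solve the equation
truncated to $[-m,m]$, and let $\tau_m=\inf\{t\ge0:|x^m(t)|>m\}$. Then $x^m$
satisfies \eqref{3.1} on $[0,\tau_m]$. By Step~1, $x^m=x^{m+1}$ on
$[0,\tau_m\wedge\tau_{m+1}]$, which implies $\tau_m\le\tau_{m+1}$. These
processes therefore define a solution once we know that $\tau_m\to\infty$.

Let $V(x)=1+x^2$. Up to time $\tau_m$, the drift of $V(x^m)$ in It\^o's
formula at the point $x$ is
\[
2xb(x)+\sigma(x)^2+\int_{U_0}g_0(x,u)^2\mu_0(du)
+\int_{U_2}\big[2xg_1(x,u)+g_1(x,u)^2\big]\mu_1(du).
\]
By (2.a) this is at most $\lambda V(x)$, with $\lambda\ge0$ independent of $m$.
Hence $e^{-\lambda t}V(x^m(t))/V(x(0))$, stopped at $\tau_m$, is a non-negative
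local supermartingale starting from $1$. It follows that
\[
\E\big[1_{\{\tau_m\le t\}}/V(x(0))\big]\le e^{\lambda t}/V(m)\to0,
\]
so $\tau_m\to\infty$ almost surely.

\emph{Step 3: the remaining jumps.} We may assume that
$\mu_1(U_1\setminus U_2)>0$. Let $(T_k,u_k)$, $k\ge1$, be the atoms of $N_1$
with marks in $U_1\setminus U_2$, ordered in time, and let $T_0=0$. The $T_k$
are finite stopping times tending to infinity, and almost surely no other atom
of $N_0$ or $N_1$ occurs at these times. By the strong Markov property
\cite[Theorems II.6.4 and II.6.5]{IW89}, the noises shifted by $T_k$ are a
Brownian motion and Poisson random measures with the same law as before,
relative to $(\G_{T_k+t})$.

Given $x(T_k)$, let $\xi_k$ be the solution of \eqref{3.1} that starts from
this value and is driven by the shifted noises. By Step~1 with
$\tau=T_{k+1}-T_k$, equation \eqref{2.1} on $(T_k,T_{k+1}]$ is equivalent to
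\begin{align*}
x(t)&=\xi_k(t-T_k),\qquad T_k\le t<T_{k+1},\\
x(T_{k+1})&=x(T_{k+1}-)+g_1(x(T_{k+1}-),u_{k+1}).
\end{align*}
By induction on $k$, equation \eqref{2.1} has exactly one solution. When $x(0)$
is a constant, the whole construction can be carried out with $(\F_t)$ in place
of $(\G_t)$, so the solution is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2.3}]
Step~1 above is unchanged. In Step~2, let $x(0)\ge0$ and let $x^m$ solve the
equation truncated to $[0,m]$. By (2.d) and the monotonicity of $g_0$, the
truncated coefficients satisfy
\[
\sigma=g_0=0,\ \ b\ge0,\ \ g_1\ge0\quad(x<0);\qquad
x+g_0\ge0,\ \ x+g_1\ge0\quad(x\ge0).
\]
So in It\^o's formula for $|x^m(t)\wedge0|^3$ the terms involving $\sigma$ and
$g_0$ vanish, and those involving $b$ and $g_1$ are non-positive. Thus
$x^m\ge0$, and $x^m$ satisfies \eqref{3.1} on $[0,\tau_m]$. The rest of Step~2
applies with $V(x)=1+x$, whose drift is at most $KV(x)$ by (2.e). Step~3 applies
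because, by (2.d), each $x(T_k)$ is again non-negative.
\end{proof}

\section{Equations driven by one-sided L\'evy processes}

Unlike \eqref{2.2}, condition \eqref{2.3} admits the critical exponent for
stable noise, so that case needs no further estimate.

\begin{theorem}\label{th4.1}
Let $1<\alpha<2$. Let $\{L(t)\}$ be a centered L\'evy process without Gaussian
part, whose L\'evy measure $\nu$ is carried by $(0,\infty)$ and satisfies
\[
\int_0^\infty(u\wedge u^2)\,\nu(du)<\infty,\qquad
\int_v^\infty u\,\nu(du)=O(v^{1-\alpha})\quad(v\to0+).
\]
If $F$ is as in Theorem~\ref{th1.1}, then \eqref{1.1} has a pathwise unique
strong solution from every starting point.
\end{theorem}

\begin{proof}
Take $U_0=U_1=\R_+$ and $U_2=\emptyset$. Let $N_0$ and $N_1$ record the jumps
of $L$ with sizes in $(0,1]$ and in $(1,\infty)$, respectively. By the
L\'evy--It\^o decomposition, \eqref{1.1} is \eqref{2.1} with no Brownian term
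and with
\[
g_0(x,u)=g_1(x,u)=F(x)u,\qquad b_1=0,\qquad
b_2(x)=F(x)\int_1^\infty u\,\nu(du).
\]
Condition (2.a) follows from the linear growth of $F$, and (2.b) holds with
$r_m(z)=z$. Condition (2.c) holds with $p_m=1-1/\alpha$,
$\rho_m=\omega^{1/(2p_m)}$ and $f_m(u)=u$. Here $\theta=\alpha-1$ and
$G_m(v)=O(v^{-\theta})$, so Lemma~\ref{le2.1} gives \eqref{2.3}. Now apply
Theorem~\ref{th2.2}.
\end{proof}

Theorem~\ref{th1.1} is the case where $\nu(du)$ is a multiple of
$u^{-1-\alpha}du$.

\end{document}
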